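\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vb}{\mathcal{V}_b^{\infty}}
\newcommand{\wpi}{\widetilde{\pi}}

\begin{document}

\title[Distinction inside global L-packets: a short proof]
{A short proof of the criterion for distinction inside global L-packets of $\SL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of number fields. Anandavardhanan and Matringe proved that, in a square-integrable $\La$-packet of $\SL_n(\A_E)$ with an $\SL_n(\A_F)$-distinguished member, distinction is detected by the degenerate Whittaker coefficients attached to characters trivial on $N_n(E+\A_F)$. We give a simpler proof, which covers cuspidal and residual representations together and uses no earlier result on Galois periods. The main observation is that Arthur's truncation operator preserves the simultaneous vanishing of these coefficients. This reduces the problem to bounded functions, for which Fourier series and a convexity argument suffice.
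\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note concerns periods of automorphic forms for the Galois pair $(\SL_n(\A_E),\SL_n(\A_F))$, where $E/F$ is a quadratic extension of number fields. The period can vanish on some members of an $\La$-packet and not on others, and one would like to tell them apart.

For $n=2$, Anandavardhanan and Prasad showed that this is done by the Whittaker coefficients attached to characters of $\A_E/(E+\A_F)$ \cite[Theorem 4.2]{ap06}. The corresponding $p$-adic results for generic representations are in \cite{ap03,ap18}. Anandavardhanan and Matringe then settled the global question for every $n$ and the whole discrete spectrum. Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1.2]{am23}, which is the following (cf.\ Theorem \ref{theorem main}).

\begin{theorem}[Anandavardhanan--Matringe]\label{theorem1}
Let $n=dr$, let $\sigma$ be a unitary cuspidal representation of $\GL_r(\A_E)$, and let $\wpi=\Sp(d,\sigma)$ be the associated square-integrable automorphic representation of $\GL_n(\A_E)$. Suppose that some member of the $\La$-packet $\La(\wpi)$ is $\SL_n(\A_F)$-distinguished. Then $\pi\in\La(\wpi)$ is $\SL_n(\A_F)$-distinguished if and only if it has a non-zero $\psi$-Whittaker coefficient for some character $\psi$ of $N_n(\A_E)$ of type $r^d$ which is trivial on $N_n(E+\A_F)$.
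\end{theorem}

The proof in \cite{am23}, the only earlier one known to us, has two stages. In the cuspidal case, the residue of an Eisenstein series leads from the period to a mirabolic period, which is unfolded by induction on $n$ down to the theorem of \cite{ap06}. In the residual case, the period is written as a sum of twisted $\GL_n$-periods. Each of these is expressed through periods of $\Sp(d-1,\sigma)$ by the main theorem of Yamana \cite{yam15}, and a second induction, on $d$, finishes the argument.

We dispense with Yamana's theorem, the $\GL_n$-periods, the auxiliary Eisenstein series and the second induction. To do so we first prove a statement in which no representation appears and the type of the character is left free (cf.\ \S\ref{subsection moderate}).

\begin{theorem}\label{theorem2}
Let $\varphi$ be a smooth function of uniform moderate growth on $\SL_n(E)\backslash\SL_n(\A_E)$. Suppose that, for some compact neighbourhood $\Omega$ of $1$ in $\SL_n(\A_E)$,
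\begin{equation}\label{eq domination}
\int_{\SL_n(F)\backslash\SL_n(\A_F)}\ \sup_{g\in\Omega}|\varphi(hg)|\,dh<\infty .
\end{equation}
If the $\psi$-Whittaker coefficient of $\varphi$ vanishes identically for every character $\psi$ of $N_n(\A_E)$ trivial on $N_n(E+\A_F)$, degenerate or not, then the $\SL_n(\A_F)$-period of $\varphi$ is zero.
\end{theorem}

There are two steps. If $\varphi$ and its derivatives are bounded, we expand in Fourier series along the last column, as in \cite{fli88}, \cite[Section 5]{dp19} and \cite{am23}. The passage from the mirabolic subgroup to $\SL_n$ is made by taking the vector of least norm in a convex set. For general $\varphi$, we apply the bounded case to Arthur's truncations of $\varphi$. These satisfy the same vanishing hypothesis as $\varphi$, because the Bruhat cells of $\SL_n(E)$ have representatives in $\SL_n(F)$. This observation (Lemma \ref{lemma truncation}) is what replaces \cite{yam15}.

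Theorem \ref{theorem1} follows quickly. The representation $\Sp(d,\sigma)$ has coefficients of type $r^d$ only, which gives one implication. The other is deduced from it by conjugating with a diagonal matrix, an argument which we take from \cite{ap06,am23}.

The results on automorphic forms that we quote are stated in Section \ref{section global}, and they involve the field $E$ alone. Our method gives no formula for the period. The $p$-adic theorem of \cite{am23} is a separate result, which we neither use nor reprove.

\section{Notations}

We assume $n\geq2$, the case $n=1$ being trivial. Let $N_k$ be the group of upper triangular unipotent matrices in $\SL_k$. We embed $\SL_k$ in $\SL_{k+1}$ by $g\mapsto\diag(g,1)$, and for a column vector $x$ of length $k$ we put
\[u(x)=\begin{pmatrix}I_k&x\\&1\end{pmatrix}.\]
The products $u(x)g$ with $g\in\SL_k$ form the subgroup $P_{k+1}^\circ$ of $\SL_{k+1}$ which fixes the row vector $(0,\dots,0,1)$.

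For an algebraic group $S$ over $F$ we write $[S]_F=S(F)\backslash S(\A_F)$ and $[S]_E=S(E)\backslash S(\A_E)$. If $S$ is unipotent, $\SL_k$ or $P_k^\circ$, these spaces are given their invariant probability measures. A function on $[S]_E$ is \emph{smooth} if it is $C^\infty$ in the archimedean variable and right invariant under a compact open subgroup of the finite adelic points. Its \emph{derivatives} are its images under the enveloping algebra acting by right differentiation, and they include the function itself. It has \emph{uniform moderate growth} if they are all $O(\|g\|^A)$ with the same exponent $A$.

Fix a non-trivial character $\psi_0$ of $\A_E/(E+\A_F)$. For $a\in E$, the character $x\mapsto\psi_0(ax)$ is trivial on $\A_F$ if and only if $a\in F$. The unitary characters of $N_k(\A_E)$ trivial on $N_k(E)$ are the
\[\psi_a(u)=\psi_0(a_1u_{1,2}+\dots+a_{k-1}u_{k-1,k}),\qquad a\in E^{k-1}.\]
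We call $\psi_a$ \emph{distinguished} if it is trivial on $N_k(\A_F)$. This means that $a\in F^{k-1}$, or equivalently that $\psi_a$ is trivial on $N_k(E+\A_F)$. Cut the sequence $1,\dots,k$ after each $i$ such that $a_i=0$. The lengths $(m_1,\dots,m_s)$ of the resulting blocks form the \emph{type} of $\psi_a$, and $r^d$ stands for $(r,\dots,r)$ with $d$ entries. The Whittaker coefficients and the period are
\[W_\psi\varphi(g)=\int_{[N_k]_E}\varphi(ug)\psi(u)^{-1}du,\qquad p_k(\varphi)=\int_{[\SL_k]_F}\varphi(h)\,dh .\]

\section{The global setting}\label{section global}

\subsection{Square-integrable representations and their L-packets}

Let $n=dr$ and let $\sigma$ be a unitary cuspidal representation of $\GL_r(\A_E)$. The representation $\wpi=\Sp(d,\sigma)$ is the irreducible quotient of
\[|\det|^{(d-1)/2}\sigma\times\dots\times|\det|^{(1-d)/2}\sigma,\]
realized in the space of smooth square-integrable automorphic forms by residues of Eisenstein series \cite{mw89}. Let $\Res(\wpi)$ be the space of restrictions of these forms to $\SL_n(\A_E)$. As in \cite{am23}, the $\La$-packet $\La(\wpi)$ is the set of irreducible submodules of $\Res(\wpi)$. A member $\pi$ is \emph{distinguished} if $p_n$ is non-zero on $\pi$, and \emph{$\psi$-generic} if $W_\psi$ is non-zero on $\pi$.

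We use four standard facts.

\begin{enumerate}
\item[(S1)] The constant term of a form in $\wpi$ along the standard parabolic subgroup of type $(m_1,\dots,m_s)$ is zero unless $r$ divides every $m_i$. This holds already for the Eisenstein series \cite[II.1.7]{mw95}.

\item[(S2)] Let $\delta_E$ be the modulus character of the Borel subgroup of $\GL_n(\A_E)$, extended to the group by the Iwasawa decomposition. For $\varphi\in\wpi$ there is $\varepsilon>0$ such that $|\varphi(xg)|\ll\delta_E(x)^{1/2-\varepsilon}$ for $x$ in a Siegel set and $g$ in a compact set \cite[Lemmas I.4.1 and I.4.11]{mw95}.\footnote{The reference treats $K$-finite forms. By the Casselman--Wallach theorem \cite[Chapter 11]{wal92}, the smooth forms in $\wpi$ are convolutions of these with Schwartz functions on the archimedean group, and such convolutions preserve the bound.}

\item[(S3)] If $\psi$ has type $r^d$, the space of continuous $(N_n(\A_E),\psi)$-equivariant linear forms on $\wpi$ has dimension at most one. This is the uniqueness of degenerate Whittaker models, \cite[\S 8.3]{zel80} at finite places and \cite[Theorem 4.2.3]{ags15} at infinite places. It applies because the successive highest derivatives of each $\wpi_v$ all have order $r$; see \cite[\S 3.5]{os08} and \cite[Section 4]{ags15}.

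\item[(S4)] As a representation of $\SL_n(\A_E)$, $\wpi$ is a direct sum of irreducible representations \cite[Chapters 2 and 4]{hs12}.
\end{enumerate}

On $\SL_n(\A_F)$ we have $\delta_E=\delta_F^2$, where $\delta_F$ is the analogous function for $F$. A Siegel set of $\SL_n(\A_F)$ lies in one of $\GL_n(\A_E)$, and $\delta_F^{1-2\varepsilon}$ is integrable on it. So (S2) shows that \emph{every $\varphi\in\Res(\wpi)$ satisfies \eqref{eq domination}}.

\subsection{Degenerate Whittaker coefficients}

The two lemmas of this subsection are known in substance (see \cite{jl13} and \cite[Section 5]{am23}), and we include their proofs.

\begin{lemma}\label{lemma type}
If $W_\psi$ is non-zero on $\wpi$, then $\psi$ has type $r^d$.
\end{lemma}

\begin{proof}
Let $\psi=\psi_a$ have type $(m_1,\dots,m_s)$. Then $W_\psi$ factors through the constant term along the parabolic subgroup of that type, so $r$ divides each $m_i$ by (S1). It remains to see that $m_i\leq r$.

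Choose a finite place $v$ of $E$ at which $\sigma_v$ is the unramified constituent of a principal series $\chi_1\times\dots\times\chi_r$. Comparing Satake parameters, $\wpi_v$ is a subquotient of
\[I=(\chi_1\circ\det)\times\dots\times(\chi_r\circ\det),\]
which is induced from the standard parabolic subgroup $Q$ with $r$ blocks of size $d$. The twisted Jacquet module of $\wpi_v$ for $(N_n(E_v),\psi_v)$ is non-zero, and by exactness so is that of $I$. The Bruhat filtration of $I$ then gives a permutation $w$ such that $\psi_v$ is trivial on $(N_n\cap w^{-1}Qw)(E_v)$.

Put $c(i)=\lceil w(i)/d\rceil\in\{1,\dots,r\}$. The root subgroup in position $(i,i+1)$ lies in $w^{-1}Qw$ if $c(i)\leq c(i+1)$, and $\psi_v$ is non-trivial on it if $a_i\neq0$. Hence $c$ is strictly decreasing on each block of $\psi$, and a block has at most $r$ elements.
\end{proof}

\begin{lemma}\label{lemma unique}
If $\psi$ has type $r^d$, at most one member of $\La(\wpi)$ is $\psi$-generic.
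\end{lemma}

\begin{proof}
Let $\pi\neq\pi'$ be two members. Then $\pi\oplus\pi'$ is a subquotient of the $\SL_n(\A_E)$-module $\wpi$, hence is isomorphic to a direct summand by (S4). If both were $\psi$-generic, composing $W_\psi$ with the two projections would give two independent linear forms, contradicting (S3).
\end{proof}

\subsection{Arthur's truncation}

For $g\in\SL_n(\A_E)$ with Iwasawa decomposition $g=u\,\diag(b_1,\dots,b_n)\kappa$, put $H_m(g)=\log|b_1\cdots b_m|_{\A_E}$. Let $t>0$ and let $Q=MV$ be the standard parabolic subgroup of $\SL_n$ of type $(m_1,\dots,m_s)$, with unipotent radical $V$. We denote by $\widehat\tau_Q^{\,t}$ the characteristic function of the set of $g$ such that
\[H_m(g)>t\,m(n-m)\quad\text{for all } m=m_1+\dots+m_j,\ 1\leq j<s.\]
It is left invariant under $Q(E)$ and under $N_n(\A_E)$. For a continuous function $\varphi$ on $[\SL_n]_E$, let $\varphi_Q(g)=\int_{[V]_E}\varphi(vg)\,dv$ and
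\begin{equation}\label{eq truncation}
\Lambda^t\varphi(g)=\sum_Q(-1)^{s-1}\sum_{\gamma\in Q(E)\backslash\SL_n(E)}\widehat\tau_Q^{\,t}(\gamma g)\,\varphi_Q(\gamma g),
\end{equation}
where $Q$ runs over all standard parabolic subgroups. This is the operator $\Lambda^T$ of \cite{art80}, for $T$ equal to $t$ times the sum of the positive coroots. We use two of its properties.

\begin{enumerate}
\item[(T1)] For $g$ in a compact set, only finitely many $\gamma$ satisfy $\widehat\tau_Q^{\,t}(\gamma g)\neq0$ \cite[Lemma 5.1]{art78}. For $Q\neq\SL_n$ these cut-offs decrease to $0$ as $t$ grows, so for each $g$ we have $\Lambda^t\varphi(g)=\varphi(g)$ once $t$ is large.

\item[(T2)] Let $\varphi$ be smooth of uniform moderate growth. There is a constant $C$ such that, for all large $t$,
\[|\Lambda^t\varphi-\mathbf 1_t\,\varphi|\leq C\quad\text{on }[\SL_n]_E .\]
Here $\mathbf 1_t$ is Arthur's function $F^G(\cdot,T)$, the characteristic function of a relatively compact subset of $[\SL_n]_E$. This is a weak form of the basic estimate for truncation: the difference is rapidly decreasing, uniformly in $t$. See \cite[\S 4.3]{lw13}, which refines \cite[Lemma 1.4]{art80}, and compare \cite[Theorem 3.7]{jk25}.
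\end{enumerate}

\section{Distinction inside global L-packets}

For $S=\SL_k$ or $P_k^\circ$ with $k\geq2$, let $\V(S)$ be the space of locally bounded Borel functions $\varphi$ on $[S]_E$ such that $W_\psi\varphi$ vanishes on $S(\A_E)$ for every distinguished character $\psi$ of $N_k(\A_E)$. Let $\Vb(S)$ be the subspace of smooth functions all of whose derivatives are bounded. Both spaces are stable under right translation by $S(\A_E)$.

\subsection{The bounded case}

\begin{lemma}\label{lemma convex}
Let $f$ be a bounded continuous function on $[\SL_k]_F$. If $\int_{[P_k^\circ]_F}f(ph)\,dp=0$ for all $h\in\SL_k(\A_F)$, then $\int_{[\SL_k]_F}f(h)\,dh=0$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of $b\in L^2([\SL_k]_F)$ such that
\[\|b\|_\infty\leq\|f\|_\infty,\qquad\int b=\int f,\qquad\int_{[P_k^\circ]_F}b(ph)\,dp=0\ \text{ for almost all }h\in\SL_k(\A_F).\]
By Fubini's theorem, the inverse image of a set of measure zero under $(p,h)\mapsto ph$ has measure zero. So the last condition makes sense, and dominated convergence along an almost everywhere convergent subsequence shows that $\mathcal C$ is closed. It is also convex, contains $f$, and is stable under right translations. Its unique element of least $L^2$-norm is therefore translation invariant, hence constant. The constant is $\int f$ by the second condition and $0$ by the third.
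\end{proof}

\begin{remark}
This is the least norm proof of the mean ergodic theorem \cite{ab40}. For cusp forms, the lemma is obtained from Eisenstein series in \cite[Lemma 6.1]{am23}; see also \cite[Proposition 8]{dp19}. The next proof is the unfolding of \cite[Proposition 6.2]{am23}, except that we keep the constant term and treat it by the same induction.
\end{remark}

\begin{proposition}\label{proposition bounded}
Let $S=\SL_k$ or $P_k^\circ$ with $k\geq2$. Then $\int_{[S]_F}\varphi=0$ for every $\varphi\in\Vb(S)$.
\end{proposition}

\begin{proof}
We go up the chain $P_2^\circ\subset\SL_2\subset P_3^\circ\subset\SL_3\subset\cdots$. If $\varphi\in\Vb(\SL_k)$, then $p\mapsto\varphi(ph)$ lies in $\Vb(P_k^\circ)$ for every $h$. So by Lemma \ref{lemma convex}, the statement for $P_k^\circ$ implies the statement for $\SL_k$.

Now let $\varphi\in\Vb(P_{k+1}^\circ)$ with $k\geq1$. For a row vector $\xi\in E^k$ put
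\[\varphi_\xi(g)=\int_{(E\backslash\A_E)^k}\varphi(u(x)g)\,\psi_0(-\xi x)\,dx .\]
Integrating the absolutely convergent Fourier series of $x\mapsto\varphi(u(x)h)$ term by term gives
\begin{equation}\label{eq fourier}
\int_{(F\backslash\A_F)^k}\varphi(u(x)h)\,dx=\sum_{\xi\in F^k}\varphi_\xi(h).
\end{equation}
We must show that the integral of \eqref{eq fourier} over $h\in[\SL_k]_F$ is zero. If $k=1$, each term on the right is a Whittaker coefficient for a distinguished character, and we are done.

Let $k\geq2$. We first check absolute convergence. For $h\in\SL_k(\A_F)$ and $y\in\A_E^k$ we have
\[\varphi_\xi(hu(y))=\psi_0(\xi hy)\,\varphi_\xi(h).\]
Taking $y$ in a small compact open subgroup of the finite adeles shows that $\varphi_\xi(h)=0$ unless the finite part of $\xi h$ lies in a fixed compact set. Differentiating in the archimedean part of $y$ shows that the product of $\varphi_\xi(h)$ with any polynomial in the archimedean part of $\xi h$ is bounded, uniformly in $\xi$ and $h$. Hence $|\varphi_\xi(h)|\leq\Phi(\xi h)$ for an integrable function $\Phi\geq0$ on $\A_F^k$. By Siegel's mean value formula \cite[\S 3.4]{wei82},
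\[\int_{[\SL_k]_F}\ \sum_{\xi\in F^k-\{0\}}\Phi(\xi h)\,dh=\int_{\A_F^k}\Phi(z)\,dz<\infty .\]

For $\gamma\in\SL_k(E)$ we have $\varphi_{\xi\gamma}(g)=\varphi_\xi(\gamma g)$. The group $\SL_k(F)$ has two orbits on $F^k$, those of $0$ and of $e=(0,\dots,0,1)$, and the stabilizer of $e$ is $P_k^\circ(F)$. The integral of \eqref{eq fourier} is therefore
\[\int_{[\SL_k]_F}\varphi_0(h)\,dh+\int_{P_k^\circ(\A_F)\backslash\SL_k(\A_F)}\int_{[P_k^\circ]_F}\varphi_e(ph)\,dp\,dh .\]
For $a\in F^{k-1}$ we have, on $\SL_k(\A_E)$,
\[W_{\psi_a}\varphi_0=W_{\psi_{(a,0)}}\varphi=0,\qquad W_{\psi_a}\varphi_e=W_{\psi_{(a,1)}}\varphi=0 .\]
Thus $\varphi_0$ lies in $\Vb(\SL_k)$ and $p\mapsto\varphi_e(ph)$ lies in $\Vb(P_k^\circ)$. Both terms vanish by induction.
\end{proof}

\subsection{The case of moderate growth}\label{subsection moderate}

Proposition \ref{proposition bounded} already covers cusp forms. Residual forms are in general unbounded, and we reach them through the following lemma. Its proof is the Bruhat cell computation familiar from the Fourier coefficients of Eisenstein series.

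\begin{lemma}\label{lemma truncation}
If $\varphi\in\V(\SL_n)$ is continuous, then $\Lambda^t\varphi\in\V(\SL_n)$.
\end{lemma}

\begin{proof}
By (T1), $\Lambda^t\varphi$ is locally bounded and the unfolding below is absolutely convergent. Fix a distinguished character $\psi$ and a standard parabolic subgroup $Q=MV$. Put $\phi=\widehat\tau_Q^{\,t}\,\varphi_Q$ and $N_M=M\cap N_n$. We show that $W_\psi$ kills $g\mapsto\sum_\gamma\phi(\gamma g)$, the term of $Q$ in \eqref{eq truncation}.

Each double coset in $Q(E)\backslash\SL_n(E)/N_n(E)$ contains a signed permutation matrix $w\in\SL_n(F)$. Taking $w$ of minimal length, we have
\[R:=Q\cap wN_nw^{-1}=V'\rtimes N_M,\qquad V'=V\cap wN_nw^{-1}.\]
The contribution of this double coset to the coefficient at $g$ is
\[\int_{(w^{-1}Rw)(\A_E)\backslash N_n(\A_E)}J(wug)\,\psi(u)^{-1}du,\quad\text{where}\quad J(x)=\int_{[R]_E}\phi(yx)\,\psi(w^{-1}yw)^{-1}dy .\]
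Define a character $\psi'$ of $N_n(\A_E)=V(\A_E)\rtimes N_M(\A_E)$ by $\psi'(vm)=\psi(w^{-1}mw)$. Since $w\in\SL_n(F)$, it is trivial on $N_n(E)$ and on $N_n(\A_F)$, so it is distinguished.

As $\phi$ is left $V(\A_E)$-invariant, the integration over $[V']_E$ in $J$ only produces a factor $c\in\{0,1\}$. As $\widehat\tau_Q^{\,t}$ is left $N_n(\A_E)$-invariant, we get
\[J(x)=c\,\widehat\tau_Q^{\,t}(x)\int_{[N_M]_E}\varphi_Q(mx)\,\psi'(m)^{-1}dm=c\,\widehat\tau_Q^{\,t}(x)\,W_{\psi'}\varphi(x)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Let $\alpha\in C_c^\infty(\SL_n(\A_E))$ be supported in $\Omega$. For large $t$, the function $\Lambda^t\varphi$ is bounded by (T2) and lies in $\V(\SL_n)$ by Lemma \ref{lemma truncation}. Hence $x\mapsto\int\Lambda^t\varphi(xg)\alpha(g)\,dg$ lies in $\Vb(\SL_n)$, and Proposition \ref{proposition bounded} gives
\[\int_\Omega\alpha(g)\int_{[\SL_n]_F}\Lambda^t\varphi(hg)\,dh\,dg=0 .\]
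Let $t\to\infty$. We have $\Lambda^t\varphi\to\varphi$ pointwise by (T1), and $|\Lambda^t\varphi|\leq|\varphi|+C$ by (T2). In view of \eqref{eq domination}, dominated convergence yields
\[\int_\Omega\alpha(g)\int_{[\SL_n]_F}\varphi(hg)\,dh\,dg=0 .\]
The inner integral is continuous in $g\in\Omega$, again by \eqref{eq domination}. Since $\alpha$ is arbitrary, it vanishes at $g=1$.
\end{proof}

\begin{remark}
Galois periods are usually studied with the mixed truncation of Jacquet, Lapid and Rogawski \cite{jlr99}, which produces functions on $[\SL_n]_F$. We use Arthur's operator over $E$ because the truncated function must still have Whittaker coefficients along $[N_n]_E$. The character $\psi'$ in Lemma \ref{lemma truncation} need not have the type of $\psi$, which is one reason for allowing all types in Theorem \ref{theorem2}.
\end{remark}

\subsection{The square-integrable case}

We can now prove Theorem \ref{theorem1}, which we restate.

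\begin{theorem}\label{theorem main}
Let $\wpi=\Sp(d,\sigma)$, and suppose that $\La(\wpi)$ has a distinguished member. Then $\pi\in\La(\wpi)$ is distinguished if and only if it is $\psi$-generic for a distinguished character $\psi$ of type $r^d$.
\end{theorem}

\begin{proof}
Suppose that $p_n(\varphi)\neq0$ for some $\varphi\in\pi$. The automorphic form $\varphi$ has uniform moderate growth and satisfies \eqref{eq domination}. By Theorem \ref{theorem2}, $W_\psi\varphi\neq0$ for some distinguished $\psi$, and by Lemma \ref{lemma type} this character has type $r^d$.

Conversely, let $\pi$ be $\psi_a$-generic, with $\psi_a$ distinguished of type $r^d$. Take a distinguished member $\pi'$ of $\La(\wpi)$. By the first part it is $\psi_{a'}$-generic, with $\psi_{a'}$ distinguished of type $r^d$. The vectors $a,a'\in F^{n-1}$ vanish at the same indices, so there is $b=\diag(b_1,\dots,b_n)\in\GL_n(F)$ with $a_i=a_i'b_i/b_{i+1}$ for all $i$. That is, $\psi_a(u)=\psi_{a'}(bub^{-1})$.

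Put $\varphi^b(g)=\varphi(bgb^{-1})$. On $\wpi$ this operation is right translation by $b^{-1}$, so it preserves $\Res(\wpi)$ and permutes $\La(\wpi)$. Conjugation by $b$ preserves the probability measures on $[\SL_n]_F$ and $[N_n]_E$, whence
\[p_n(\varphi^b)=p_n(\varphi),\qquad W_{\psi_a}\varphi^b(g)=W_{\psi_{a'}}\varphi(bgb^{-1}).\]
The member $\{\varphi^b:\varphi\in\pi'\}$ is thus both distinguished and $\psi_a$-generic. By Lemma \ref{lemma unique} it is $\pi$.
\end{proof}

\end{document}
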